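# A short proof of the Blumenthal–Xue–Yang theorem on randomly perturbed coupled standard maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal, Xue and Yang proved that, for a class of maps of $\mathbb T^{2N}$ including coupled standard maps with a large parameter $L$, very weak nondegenerate noise makes every Lyapunov exponent have absolute value close to $\log L$. We give a short proof of the full theorem. One application of Jensen's inequality shows that the sum of the top $N$ exponents differs from the mean growth rate of $N$-volumes at time $n$ by $O((1+\log M)/n)$, where $M$ bounds the density of the noise. A cone estimate bounds the finite-time rate. The argument also allows a somewhat larger range of $M$.

## 1. Statement and background

### 1.1 The theorem

Fix $N\ge1$. Let $f=f_L:\mathbb T^N\to\mathbb T^N$, $L\ge1$, be smooth maps. (Maps with values in $\mathbb R^N$ are reduced modulo 1.) Define the volume-preserving diffeomorphism
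$$F(x,y)=(f(x)-y,\;x)$$
of $\mathbb T^{2N}$. The assumptions on $f$ are the following.

- **(F1)** There is $C_0>0$ such that $\|D_xf\|\le C_0L$ for all $x$ and $L$.
- **(F2)** For each $\beta\in(0,1)$ there are $C_\beta,c_\beta,L_\beta>0$ such that, for $L\ge L_\beta$,
$$\operatorname{Leb}\{x:|\det D_xf|\le L^{N-1+\beta}\}\le C_\beta L^{-c_\beta}.$$

Let $R_\omega$ be a random $C^2$ volume-preserving diffeomorphism of $\mathbb T^{2N}$. Write
$$\mathcal C_a=\{(u,v)\in\mathbb R^N\times\mathbb R^N:|v|\le a|u|\}.$$
Let $\mathrm{Gr}$ be the Grassmannian of $N$-planes in $\mathbb R^{2N}$. Its normalized volume $dE$ is its unique $O(2N)$-invariant probability measure. Put $\mathfrak m=\operatorname{Leb}\times dE$ on $\mathbb T^{2N}\times\mathrm{Gr}$. The assumptions on the noise are the following.

- **(E)** There is $c>0$ such that, for each $z$, the law of $R_\omega z$ has a density that is positive on the open ball of radius $c$ about $z$.
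- **(C)** Almost surely, for all $z$, we have $D_zR_\omega(\mathcal C_{1/20})\subset\mathcal C_{1/10}$ and $\|(D_zR_\omega)^{\pm1}\|\le2$.
- **(ND)** There is $M<\infty$ such that, for each $(z,E)$, the law of $(R_\omega z,D_zR_\omega(E))$ is at most $M\mathfrak m$. Necessarily $M\ge1$.

For an i.i.d. sequence $\underline\omega=(\omega_1,\omega_2,\dots)$, set $F_\omega=R_\omega\circ F$ and $F^n_{\underline\omega}=F_{\omega_n}\circ\dots\circ F_{\omega_1}$. With $\sigma_1\ge\dots\ge\sigma_{2N}$ denoting singular values, the Lyapunov exponents are
$$\lambda_i=\lim_{n\to\infty}\frac1n\log\sigma_i(D_zF^n_{\underline\omega}).$$
These limits exist and are constant for almost every $(\underline\omega,z)$. The standard argument is included in the appendix.

**Theorem** (Blumenthal–Xue–Yang [1, Theorem 3]). *Assume (F1), (F2), (E), (C) and (ND). Fix $\alpha,\beta\in(0,1)$ and $\delta\in(0,c_\beta)$. If $L$ is sufficiently large and*
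$$M\le L^{\frac12\beta L^{c_\beta-\delta}},$$
*then $\lambda_N>0>\lambda_{N+1}$ and $\min_i|\lambda_i|\ge\alpha\log L$.*

The threshold for $L$ will not depend on the noise, so the noise may vary with $L$.

### 1.2 Previous work

Blumenthal, Xue and Young [2] proved the analogous result for $N=1$ with additive noise. The proof in [1], the only one I know for general $N$, extends their strategy. It takes a stationary measure on the Grassmann bundle and shows that most of its mass lies on planes in a cone around the horizontal. This requires:

- locating the singular subspaces of long products of derivatives, using cone estimates for the products, their transposes and their inverses;
- showing that exceptional planes lie near the variety of planes that are not transverse to the contracted subspace;
- comparing two metrics on $\mathrm{Gr}$ and bounding the volume of a neighbourhood of that variety.

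For the standard map without noise, positive metric entropy at large parameters was recently obtained in [5], and the estimate $\log L+O(1)$ in [6]. Those preprints concern the deterministic sine map of $\mathbb T^2$ and do not cover the theorem above.

### 1.3 What is new

The contribution is the proof in Section 2. It uses no stationary measure on the Grassmann bundle and none of the three steps just listed. It never determines where the evolving plane lies. Instead it uses the fact that a random plane with bounded density captures the maximal volume growth of *any* invertible matrix, up to a mean logarithmic loss of $2\log M+O(1)$. Hyperbolicity is then needed only along one finite stretch of orbit, and only for the horizontal plane.

The outcome is the explicit inequality (6). Section 3 uses it to weaken (F2) and to enlarge the range of $M$.

Some ingredients have precedents. The cone estimate and the union bound over a stretch of orbit appear in [1, 2], and the density bound from (ND) appears in [1]. Joining blocks of a noisy matrix product at a logarithmic cost is an idea from the work on stability of exponents by Ledrappier and Young [4] and by Froyland, González-Tokman and Quas [3]. No result of these papers is used below.

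## 2. The proof

For an invertible $2N\times2N$ matrix $A$ and a plane $E\in\mathrm{Gr}$ with basis $u_1,\dots,u_N$, let
$$J(A,E)=\frac{|Au_1\wedge\dots\wedge Au_N|}{|u_1\wedge\dots\wedge u_N|},\qquad J(A)=\max_EJ(A,E)=\sigma_1(A)\cdots\sigma_N(A).$$
Thus $J(A,E)$ is the factor by which $A$ multiplies volume on $E$, and $J(BA,E)=J(B,AE)J(A,E)$. If $|\det A|=1$, then $J(A)\ge1$.

Let $Z_0$ be uniform on $\mathbb T^{2N}$ and independent of the noise. Put
$$Z_j=(X_j,Y_j)=F^j_{\underline\omega}(Z_0),\qquad A_{j,n}=D_{Z_j}(F_{\omega_{j+n}}\circ\dots\circ F_{\omega_{j+1}}).$$
All the maps preserve volume, so $Z_j$ is uniform. It is also independent of $(\omega_i)_{i>j}$. Hence
$$a_n=\mathbb E\log J(A_{j,n})$$
does not depend on $j$.

Since
$$DF=\begin{pmatrix}Df&-I\\ I&0\end{pmatrix},\qquad (DF)^{-1}=\begin{pmatrix}0&I\\ -I&Df\end{pmatrix},$$
conditions (F1) and (C) give $\|(DF_\omega)^{\pm1}\|\le2C_0L+2$. This bound, volume preservation and bounded convergence yield
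$$|\lambda_i|\le\log(2C_0L+2),\qquad\sum_{i=1}^{2N}\lambda_i=0,\qquad\Lambda:=\sum_{i=1}^N\lambda_i=\lim_{n\to\infty}\frac{a_n}n.\tag{1}$$

### Step 1. One matrix and a uniform plane

Let $u$ be uniform in the unit ball of $\mathbb R^{2N}$, and put $\kappa=\mathbb E|\langle u,e\rangle|^{-1/2}$ for a unit vector $e$. This number depends only on $N$. It is finite because $\langle u,e\rangle$ has a bounded density.

**Lemma 1.** *For every invertible $A$,*
$$\int_{\mathrm{Gr}}\left(\frac{J(A)}{J(A,E)}\right)^{1/2}dE\le\kappa^N.$$

*Proof.* For any linear map $T$ from $\mathbb R^{2N}$ to a Euclidean space and any unit vector $v$,
$$\mathbb E|Tu|^{-1/2}\le\kappa\,|Tv|^{-1/2}.\tag{2}$$
Indeed, if $Tv=0$ the right side is infinite. Otherwise the vector $w=T^{\top}Tv/|Tv|$ satisfies $|Tu|\ge|\langle u,w\rangle|$ and $|w|\ge\langle v,w\rangle=|Tv|$, which gives (2).

Let $u_1,\dots,u_N$ be independent copies of $u$. Their span has law $dE$ by orthogonal invariance, and $|u_1\wedge\dots\wedge u_N|\le1$. Let $v_1,\dots,v_N$ be an orthonormal basis of a plane that maximizes $J(A,\cdot)$. The wedge product is linear in each factor, so (2) lets us replace the $u_i$ by the $v_i$ one at a time:
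$$\int J(A,E)^{-1/2}\,dE\le\mathbb E|Au_1\wedge\dots\wedge Au_N|^{-1/2}\le\kappa^N|Av_1\wedge\dots\wedge Av_N|^{-1/2}=\kappa^NJ(A)^{-1/2}.\qquad\square$$

### Step 2. Reduction to finite time

**Lemma 2.** *For every $n\ge1$,*
$$\Lambda\ge\frac{a_n-2\log(\kappa^NM)}n.$$

*Proof.* Let $E_0$ be a uniform plane, independent of $Z_0$ and the noise, and put $E_j=A_{0,j}E_0$. The law of $(Z_j,E_j)$ is at most $M\mathfrak m$. For $j=0$ this holds because $M\ge1$. For $j\ge1$ it follows from (ND) by conditioning on $(Z_{j-1},E_{j-1})$, since the last map applied is $R_{\omega_j}$.

The pair $(Z_j,E_j)$ is independent of $\omega_{j+1},\dots,\omega_{j+n}$. Therefore Lemma 1 gives
$$\mathbb E\left(\frac{J(A_{j,n})}{J(A_{j,n},E_j)}\right)^{1/2}\le M\,\mathbb E\iint\left(\frac{J(D_zF^n_{\underline\omega})}{J(D_zF^n_{\underline\omega},E)}\right)^{1/2}dE\,dz\le\kappa^NM.$$
By Jensen's inequality,
$$\mathbb E\log J(A_{j,n},E_j)\ge a_n-2\log(\kappa^NM).\tag{3}$$
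For every $k\ge1$, the chain rule gives
$$J(A_{0,kn})\ge J(A_{0,kn},E_0)=\prod_{i=0}^{k-1}J(A_{in,n},E_{in}).$$
Taking expected logarithms and using (3), we get $a_{kn}\ge k\bigl(a_n-2\log(\kappa^NM)\bigr)$. Divide by $kn$ and let $k\to\infty$. $\square$

### Step 3. Growth in finite time

Let $s(x)$ be the least singular value of $D_xf$, and put
$$p(t)=\operatorname{Leb}\{x\in\mathbb T^N:s(x)<t\}.$$

**Lemma 3.** *For every $n\ge1$ and $t\ge21$,*
$$\frac{a_n}n\ge N\bigl(1-np(21)-p(t)\bigr)\log\frac t3.$$

*Proof.* Let $z=(x,y)$ with $s(x)\ge21$, and let $w=(u,v)\in\mathcal C_{1/10}$. Then $D_zF\,w=(u',u)$, where
$$|u'|=|D_xf\,u-v|\ge(s(x)-0.1)|u|\ge20|u|.$$
Thus $D_zF\,w\in\mathcal C_{1/20}$. Since $|w|\le1.1|u|$, condition (C) gives
$$D_zF_\omega\,w\in\mathcal C_{1/10},\qquad|D_zF_\omega\,w|\ge\frac{s(x)-0.1}{2.2}\,|w|\ge\frac{s(x)}3\,|w|.\tag{4}$$

Let $G$ be the event that $s(X_j)\ge21$ for all $0\le j<n$. On $G$, iterating (4) shows that $A_{0,n}$ stretches every vector of $\mathbb R^N\times\{0\}$ by at least $\prod_{j<n}(s(X_j)/3)$. So $J(A_{0,n})$ is at least the $N$th power of this product, all of whose factors exceed 1. Off $G$ we still have $J(A_{0,n})\ge1$. In both cases,
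$$\log J(A_{0,n})\ge N\log(t/3)\sum_{j=0}^{n-1}\mathbf 1_{G\cap\{s(X_j)\ge t\}}.\tag{5}$$
Every $X_j$ is uniform, so each event in (5) has probability at least $1-np(21)-p(t)$. Take expectations. $\square$

### Step 4. Conclusion

By (1), each of $\lambda_N$ and $-\lambda_{N+1}$ is at least $\Lambda-(N-1)\log(2C_0L+2)$. Lemmas 2 and 3 therefore give, for all $n\ge1$ and $t\ge21$,
$$\min\{\lambda_N,-\lambda_{N+1}\}\ge N\bigl(1-np(21)-p(t)\bigr)\log\frac t3-\frac{2\log(\kappa^NM)}n-(N-1)\log(2C_0L+2).\tag{6}$$

It remains to choose $n$ and $t$. By (F1), $s(x)\ge|\det D_xf|/(C_0L)^{N-1}$. Hence (F2) gives, for each $\gamma\in(0,1)$ and $L\ge L_\gamma$,
$$p(C_0^{1-N}L^\gamma)\le C_\gamma L^{-c_\gamma}.\tag{7}$$
In particular, $p(21)\le C_\beta L^{-c_\beta}$ for large $L$.

Fix $\gamma\in(0,1)$ with $N\gamma-(N-1)>\alpha$, and take
$$t=C_0^{1-N}L^\gamma,\qquad n=\lceil L^{c_\beta-\delta/2}\rceil.$$
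As $L\to\infty$, we have $t\to\infty$, $n\to\infty$ and
$$p(t)\to0,\qquad np(21)=O(L^{-\delta/2}),\qquad\frac{2\log M}n\le\beta L^{-\delta/2}\log L\to0.$$
So (6) becomes
$$\min\{\lambda_N,-\lambda_{N+1}\}\ge\bigl(N\gamma-(N-1)-o(1)\bigr)\log L,$$
uniformly over all noise satisfying the hypotheses. For large $L$ the right side is at least $\alpha\log L$. Since $\lambda_1\ge\dots\ge\lambda_{2N}$, the theorem is proved. $\blacksquare$

## 3. A wider range of noise

Inequality (6) did not use (F2), and another choice of $n$ gives a stronger statement.

**Corollary.** *Assume (F1), (E), (C) and (ND). Suppose that $p(L^\gamma)\to0$ as $L\to\infty$, for each $\gamma\in(0,1)$. Let $p_L>0$ satisfy $p_L\ge p(21)$ and $p_L\to0$. Fix $\alpha\in(0,1)$ and put $\varepsilon=(1-\alpha)/(4N)$. Then the conclusion of the theorem holds for all large $L$, provided that*
$$M\le L^{\varepsilon^2/(2p_L)}.$$

*Proof.* In (6) take $t=L^{1-\varepsilon}$ and $n=\lceil\varepsilon/p_L\rceil$. Then $np(21)+p(t)\le\varepsilon+o(1)$ and $2(\log M)/n\le\varepsilon\log L$. The right side of (6), divided by $\log L$, is thus at least
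$$N(1-\varepsilon)^2-\varepsilon-(N-1)-o(1)\ge1-3N\varepsilon-o(1).$$
This exceeds $\alpha=1-4N\varepsilon$ for large $L$. $\square$

Under (F2), estimate (7) shows that the corollary applies with $p_L=C_\beta L^{-c_\beta}$ for large $L$. So one may take $\delta=0$ in the theorem, after replacing $\beta/2$ by a suitable positive constant.

**Example.** Consider the coupled standard maps
$$f(x)_i=2x_i+L\sin2\pi x_i+\sum_{j\ne i}\mu_{ij}\sin2\pi(x_j-x_i)$$
with fixed coefficients $\mu_{ij}$. The matrix $D_xf$ differs from $2\pi L\operatorname{diag}(\cos2\pi x_i)$ by a matrix of norm at most a constant $K$, independent of $x$ and $L$. Hence (F1) holds and
$$s(x)\ge2\pi L\min_i|\cos2\pi x_i|-K.$$
Since $\operatorname{Leb}\{\xi\in\mathbb T:|\cos2\pi\xi|<r\}\le r$, we get $p(t)\le N(t+K)/(2\pi L)$. The corollary therefore applies whenever $M\le L^{\eta L}$, for a constant $\eta=\eta(\alpha,N,K)>0$. For these maps, [1, Theorem 5] requires $M\le L^{\frac16\beta L^{1-\beta-\delta}}$.

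## Appendix. The exponents exist and are constant

This is the only place where (E) is used. We need the following part of Oseledets' theorem [7].

> If $\tau$ preserves a probability measure and $A$ is a measurable function with values in the invertible matrices, with $\|A^{\pm1}\|$ essentially bounded, then the limits $\lim_n\frac1n\log\sigma_i\bigl((A\circ\tau^{n-1})\cdots(A\circ\tau)A\bigr)$ exist almost everywhere and are $\tau$-invariant.

Apply it to $\tau(\underline\omega,z)=(\theta\underline\omega,F_{\omega_1}z)$, where $\theta$ is the shift, and to $A=D_zF_{\omega_1}$. Each exponent is then a bounded function $\phi$ satisfying $\phi(\underline\omega,Z_0)=\phi(\theta^n\underline\omega,Z_n)$ almost surely.

Let $h(z)$ be the mean of $\phi(\underline\omega,z)$ over $\underline\omega$. By independence,
$$h(Z_n)=\mathbb E\bigl[\phi(\underline\omega,Z_0)\mid Z_0,\omega_1,\dots,\omega_n\bigr].$$
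This martingale converges to $\phi(\underline\omega,Z_0)$. Its $L^2$ norm is constant because each $Z_n$ is uniform, so its orthogonal increments vanish. Thus $\phi(\underline\omega,Z_0)=h(Z_0)=h(Z_1)$ almost surely.

By (E), for almost every $z$ the function $h$ is almost everywhere constant on the open ball of radius $c$ about $F(z)$. These balls have dense centres, so they cover the torus, and overlapping balls carry the same constant. The torus is connected, so $h$, and hence $\phi$, is almost everywhere constant. $\square$
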